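\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalheight=23cm,totalwidth=15cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\s}{\sigma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\sdim}{\sigma\text{-}\dim}
\newcommand{\ks}{$k$-$\s$}

\title{On the difference dimension and Noether normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wibmer's theorem that the limit defining the dimension of a finitely generated difference algebra exists and is independent of the generators. Both assertions follow at once from a formula for the limit in which no generating set appears. The formula comes from the classical Noether normalization lemma. We also shorten the proofs of Wibmer's results on difference monomials and on the possible values of the dimension.
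\end{abstract}

\section*{Introduction}

A system of algebraic difference equations may have many solutions in sequences and almost none in difference fields. To measure the former, Wibmer \cite{Wib} attached a real number to every finitely generated difference algebra $R$ over a difference field $(k,\s)$. If $A$ is a finite set of difference generators, this \emph{difference dimension} is
$$\sdim(R)=\lim_{i\to\infty}\frac{d_i}{i+1},\qquad d_i=\dim k[A,\s(A),\ldots,\s^i(A)].$$
The theory rests on \cite[Theorem 2.7]{Wib}, which says that the limit exists and is the same for all $A$. The ring $R$ may have zero divisors, and $\s$ need be neither injective on $R$ nor surjective on $k$. Our purpose is to give a simpler proof of this theorem, in the same generality.

The idea is visible in the example $R=k\{y\}/[y\s(y)]$, which has difference dimension $\frac12$. Put $t=y+\s(y)$. In $R$, both $y$ and $\s(y)$ are roots of $X^2-tX$. Applying $\s^2$ repeatedly shows that $R$ is integral over
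$$k[t,\s^2(t),\s^4(t),\ldots].$$
So, up to an integral extension, one parameter for every two steps is enough. We prove that the difference dimension is always the infimum of the rates obtained in this way:
\begin{equation}\label{eq:formula}
\lim_{i\to\infty}\frac{d_i}{i+1}=\inf\left\{\frac{|T|}{m}\ \middle|\ R\text{ is integral over }k[T,\s^m(T),\s^{2m}(T),\ldots]\right\}.
\end{equation}
Here $T$ ranges over the finite subsets of $R$ and $m$ over the positive integers. Since $A$ does not occur on the right, independence of the generators needs no separate argument.

For integral domains, $d_i$ is eventually a linear function of $i$ by work of Hrushovski \cite[Lemma and Definition 4.21]{Hru}. For general $R$, Di~Vizio, Hardouin and Wibmer \cite[Prop.~A.24]{DHW} showed that $\limsup d_i/(i+1)$ is independent of $A$. The only earlier proof of the full theorem known to us is the one in \cite{Wib}, which has three stages. It first extends scalars to the inversive closure of $k$. It then derives subadditivity from the behavior of Krull dimension under surjections and tensor products, and applies Fekete's lemma. Finally, it compares two generating sets as in \cite{DHW}.

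We replace the three stages by the observation that $\s$ takes monic equations to monic equations. This is used once for each inequality in (\ref{eq:formula}). From dimension theory we quote only Noether normalization, which also underlies the equality of dimension and transcendence degree used in \cite{Wib}. Cutting a long interval into blocks of length $m$, as we do, is an old device, familiar from the proof of Fekete's lemma and from mean dimension \cite{Gro}. A normalization lemma for differential algebras, different in content and not used here, is due to Pogudin \cite{Pog}. To our knowledge, formula (\ref{eq:formula}) is new.

\medskip

The article is arranged as follows. Section \ref{sec:prelim} fixes notation and recalls the commutative algebra we need. Section \ref{sec:main} proves the main theorem and its version for systems of equations. The last two sections are supplements. They give short proofs of \cite[Theorem 4.1]{Wib}, on covering densities, and of \cite[Theorem 5.4]{Wib}, on the set of values of the dimension.

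\section{Difference algebras and integral dependence}\label{sec:prelim}

This section contains only standard material.

\subsection{Notation}

Rings are commutative with $1$, and $\N=\{0,1,2,\ldots\}$. {\bf We fix a field $k$ together with an endomorphism $\s$.} A \emph{\ks-algebra} is a $k$-algebra $R$ with a ring endomorphism, again written $\s$, that extends the one of $k$. For $A\subseteq R$ we put $k\{A\}=k[A,\s(A),\s^2(A),\ldots]$, and we call $R$ \emph{finitely $\s$-generated} if $R=k\{A\}$ for a finite $A$. We write $\dim$ for Krull dimension. All algebras are taken to be non-zero, the dimension of the zero ring being a matter of convention.

\subsection{Recollection: Noether normalization}

A subset of a ring is called \emph{integral} over a subring if each of its elements is. The elements integral over a given subring form a ring. We use the normalization lemma in the following form, valid over any field.

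\begin{lemma}[Noether normalization, {\cite[Theorem 13.3]{Eis}}]\label{lem:noether}
Every finitely generated $k$-algebra $S$ has an algebraically independent subset $T$ such that $|T|=\dim S$ and $S$ is integral over $k[T]$.
\end{lemma}

It is well known that fewer than $\dim S$ elements never suffice, even if they are taken from a larger algebra. We include the proof.

\begin{lemma}\label{lem:bound}
Let $X$ and $Y$ be finite subsets of a $k$-algebra $R$, with $X$ integral over $k[Y]$. Then $Y$ contains $\dim k[X]$ algebraically independent elements. In particular, $\dim k[X]\leq|Y|$.
\end{lemma}
\begin{proof}
Choose $T$ as in Lemma \ref{lem:noether} for $S=k[X]$, and a prime ideal $\p$ of $R$ disjoint from the multiplicative set $k[T]\smallsetminus\{0\}$. In the fraction field of $R/\p$, the elements of $T$ remain algebraically independent over $k$, and they are algebraic over the subfield generated by $k$ and the image of $Y$. This subfield thus has transcendence degree at least $|T|$. So the image of $Y$, and hence $Y$, contains $|T|$ algebraically independent elements.
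\end{proof}

\section{The difference dimension as an infimum}\label{sec:main}

In this section we define an invariant of a difference algebra without choosing generators and show that $d_i/(i+1)$ converges to it. We then restate the result for systems of equations.

\subsection{Difference algebras}

\begin{defi}\label{def:delta}
Let $R$ be a finitely $\s$-generated \ks-algebra. A finite set $T\subseteq R$ and an integer $m\geq1$ form a \emph{normalizing pair} $(T,m)$ if $R$ is integral over $k[T,\s^m(T),\s^{2m}(T),\ldots]$. We let $\delta(R)$ be the infimum of $|T|/m$ over all normalizing pairs.
\end{defi}

No algebraic independence is required here. If $R=k\{A\}$ with $A$ finite, then $(A,1)$ is a normalizing pair, so $\delta(R)$ is a non-negative real number. The next theorem contains \cite[Theorem~2.7]{Wib}.

\begin{theo}\label{theo:main}
Let $R$ be a \ks-algebra, let $A$ be a finite set with $R=k\{A\}$, and put $d_i=\dim k[A,\ldots,\s^i(A)]$. Then
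$$\lim_{i\to\infty}\frac{d_i}{i+1}=\inf_{i\geq0}\frac{d_i}{i+1}=\delta(R).$$
In particular, the limit exists in $\mathbb{R}$ and is independent of $A$.
\end{theo}
\begin{proof}
For $X,Y\subseteq R$ and $\ell\in\N$, applying $\s^\ell$ to monic equations shows:
\begin{equation}\label{eq:shift}
\text{if $X$ is integral over $k[Y]$, then $\s^\ell(X)$ is integral over $k[\s^\ell(Y)]$.}
\end{equation}
For $m\geq1$ put $A_m=A\cup\ldots\cup\s^{m-1}(A)$. The blocks $\s^{jm}(A_m)$, $j\in\N$, together generate $R$ as a $k$-algebra.

\emph{Lower bound.} Let $m\geq1$. By Lemma \ref{lem:noether}, $A_m$ is integral over $k[T]$ for a set $T\subseteq R$ with $d_{m-1}$ elements. By (\ref{eq:shift}), each block $\s^{jm}(A_m)$ is integral over $k[\s^{jm}(T)]$. So $(T,m)$ is a normalizing pair, and $d_{m-1}/m\geq\delta(R)$.

\emph{Upper bound.} Let $(T,m)$ be any normalizing pair. Being finite, $A_m$ is integral over $k[T,\s^m(T),\ldots,\s^{cm}(T)]$ for some $c\in\N$. Given $i$, put $q=\lfloor i/m\rfloor$. The blocks $\s^{jm}(A_m)$ with $0\leq j\leq q$ cover $A_{i+1}$, and by (\ref{eq:shift}) they are integral over $k[T,\s^m(T),\ldots,\s^{(q+c)m}(T)]$. Lemma~\ref{lem:bound} gives
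$$d_i\leq(q+c+1)\,|T|.$$
Hence $\limsup d_i/(i+1)\leq|T|/m$. Taking the infimum over all normalizing pairs yields $\limsup d_i/(i+1)\leq\delta(R)$.
\end{proof}

Thus $\sdim(R)=\delta(R)$. The infimum in Definition \ref{def:delta} need not be attained.

\begin{ex}
Let $R=k[x]$ be a polynomial ring with $\s(x)=x$. For $A=\{x\}$ all $d_i$ equal $1$, so $\delta(R)=0$. But $R$ is not integral over $k$, so $|T|/m>0$ for every normalizing pair.
\end{ex}

\begin{rem}
The introduction of \cite{Wib} suggests an extension to commuting endomorphisms $\s_1,\ldots,\s_p$. For truncation along cubes, the proof above carries over. Let $A_m$ be the union of the $\s^\alpha(A)$ with $\alpha\in\{0,\ldots,m-1\}^p$, and call $(T,m)$ normalizing if $R$ is integral over $k[\s^{m\alpha}(T)\mid\alpha\in\N^p]$. The first step produces, for each $m$, a normalizing pair with $|T|=\dim k[A_m]$. The second gives $\dim k[A_{i+1}]\leq(q+c+1)^p|T|$ for any normalizing pair. Hence $\dim k[A_m]/m^p$ converges to the infimum of $|T|/m^p$ over all normalizing pairs.
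\end{rem}

\subsection{Systems of difference equations}

Let $k\{y_1,\ldots,y_n\}$ be the polynomial ring in the variables $\s^\ell(y_j)$, $(\ell,j)\in\Omega=\N\times\{1,\ldots,n\}$, with the evident action of $\s$. For a subset $F$ of this ring, $[F]$ is the ideal generated by $F,\s(F),\ldots$. We always assume $1\notin[F]$.

Following \cite[Definition 1.11]{Wib}, a finite set $S\subseteq\Omega$ is \emph{free} for $F$ if no non-zero element of $[F]$ involves only variables indexed by $S$. The number $d_i(F)$ of degrees of freedom up to order $i$ is the largest size of a free subset of $\Omega_i=\{0,\ldots,i\}\times\{1,\ldots,n\}$.

\begin{cor}[{\cite[Corollary 2.9]{Wib}}]\label{cor:systems}
The limit $\sdim(F)=\lim_{i\to\infty}d_i(F)/(i+1)$ exists. It equals $\delta(R)$ for $R=k\{y_1,\ldots,y_n\}/[F]$.
\end{cor}
\begin{proof}
Let $A$ be the image of $\{y_1,\ldots,y_n\}$ in $R$. Then $d_i(F)$ is the largest size of an algebraically independent set $B\subseteq A_{i+1}$. Lemma \ref{lem:bound} with $X=Y=A_{i+1}$ gives $d_i(F)\geq d_i$. Conversely, by Lemma \ref{lem:noether} any such $B$ is integral over some $k[T]$ with $|T|=d_i$, so $|B|=\dim k[B]\leq d_i$ by Lemma \ref{lem:bound}. Thus $d_i(F)=d_i$ and Theorem \ref{theo:main} applies.
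\end{proof}

\section{Difference monomials and covering density}

In this section we recover the dimension of a monomial in one difference variable. The idea of the count is the one in \cite{Wib}. Working with free sets removes the need to pass to radicals and to quote the dimension formula for monomial ideals.

For a non-empty finite set $E\subseteq\Z$, let $\tau(E,N)$ be the least number of translates of $E$ needed to cover $N$ consecutive integers. The \emph{covering density} of $E$ is $\operatorname{c}(E)=\lim_{N\to\infty}\tau(E,N)/N$; see \cite[Section 5]{BJR}.

\begin{theo}[{\cite[Theorem 4.1]{Wib}}]
Let $E\subseteq\N$ be finite and non-empty, and let $f=\prod_{e\in E}\s^e(y)^{\beta_e}$ with all $\beta_e\geq1$. Then $\sdim(f)=1-\operatorname{c}(E)$.
\end{theo}
\begin{proof}
Let $i\geq a=\max E$. The ideal $[f]$ is spanned by the monomials divisible by some $\s^j(f)$. Hence $S\subseteq\{0,\ldots,i\}$ is free if and only if $E+j\nsubseteq S$ for $0\leq j\leq i-a$. Put $C=\{i-s\mid 0\leq s\leq i,\ s\notin S\}$. For these $j$, the condition $E+j\nsubseteq S$ says that $i-j\in E+C$. So $S$ is free if and only if $E+C\supseteq\{a,\ldots,i\}$.

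As $S$ varies, $C$ runs through all subsets of $\{0,\ldots,i\}$, and a translate $E+c$ can meet $\{a,\ldots,i\}$ only if $0\leq c\leq i$. Therefore $d_i(f)=i+1-\tau(E,i-a+1)$. Divide by $i+1$ and let $i\to\infty$.
\end{proof}

\section{The set of values}

In \cite{Wib} the possible difference dimensions are described combinatorially, by passing to ideals of leading monomials. In this section we obtain the same description without monomial orders.

The \emph{shifts} of a set $S\subseteq\Omega$ are the sets $\{(\ell+r,j)\mid(\ell,j)\in S\}$ with $r\in\N$. For a family $\mathcal S$ of non-empty finite subsets of $\Omega$, let $\tau(\mathcal S,i)$ be the least size of a set that meets all those shifts of members of $\mathcal S$ which lie in $\Omega_i$.

\begin{theo}[{\cite[Theorem 5.4]{Wib}}]
For every such family, $n-\lim_{i\to\infty}\tau(\mathcal S,i)/(i+1)$ exists. The numbers arising in this way are exactly the difference dimensions of the systems $F\subseteq k\{y_1,\ldots,y_n\}$.
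\end{theo}
\begin{proof}
Say that $\mathcal S$ \emph{describes} $F$ if the free sets for $F$ are the finite sets containing no shift of a member of $\mathcal S$. In that case, taking complements in $\Omega_i$ gives $d_i(F)=n(i+1)-\tau(\mathcal S,i)$. By Corollary \ref{cor:systems}, it suffices to show that every $\mathcal S$ describes some $F$ and that every $F$ is described by some $\mathcal S$.

A given $\mathcal S$ describes the system of monomials $\prod_{(\ell,j)\in S}\s^\ell(y_j)$, $S\in\mathcal S$. For a given $F$, let $\mathcal S$ consist of all finite sets that are not free. These are non-empty because $1\notin[F]$. The family is closed under finite supersets. It is also closed under shifts, because $\s$ is injective on $k\{y_1,\ldots,y_n\}$ and maps $[F]$ into itself. So $\mathcal S$ describes $F$.
\end{proof}

\end{document}
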